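# A Baryon Asymmetry from Fermi Statistics at B − L = 0

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the baryon asymmetry $B$ left by sphaleron interactions to all orders in the lepton flavour asymmetries $L_i$. Existing results are linear in the $L_i$, and for $B-L=0$ they are suppressed by the lepton Yukawa couplings. We show that Fermi statistics adds a term $KL_eL_\mu L_\tau$ with no such suppression, and find $K\simeq790$ including $O(g^2)$ corrections. This term competes with the tau Yukawa term already at the asymmetries needed for the observed $B$. It replaces the usual limit on $L_\tau$ by a limit on the smallest of the three asymmetries. We discuss the consequences for Affleck-Dine scenarios.

---

Electroweak sphalerons violate baryon number but conserve the three charges $B/3-L_i$ [1]. In the simplest treatment the equilibrium value of $B$ is proportional to $B-L$ [2], so that nothing survives when $B-L=0$. This cancellation fails if the flavour asymmetries differ and the lepton families can be told apart. Vacuum masses have this effect below the electroweak transition [3,4], and Davidson, Kainulainen and Olive showed that thermal masses have it above the transition [5]. The resulting small conversion factor underlies several models of baryogenesis [6–8].

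The calculation has since been refined considerably. It was formulated in terms of the pressure at an arbitrary Higgs expectation value [9,10], and radiative corrections to the susceptibilities were obtained [11]. The most accurate result is that of Benso et al. [12], who include higher order corrections and follow the freeze-out through the crossover. They find

$$
B=C\,(B-L)+F\sum_i h_i^2\left(\tfrac13B-L_i\right),\qquad C=0.3328(5),\quad F=0.0279(19),\tag{1}
$$

where $h_i$ are the charged lepton Yukawa couplings. All these conversion formulae are linear in the asymmetries. At $B-L=0$, however, the linear term is suppressed by $h_\tau^2\simeq10^{-4}$, and the lepton chemical potentials needed to overcome the suppression are themselves not far below $h_\tau T$. Terms cubic in the chemical potentials are then not negligible.

In this letter we solve the equilibrium conditions to all orders in the flavour asymmetries. The sphaleron condition is linear in the chemical potentials, while the conserved densities are not, and we will show that this mismatch protects a nonzero $B$ even for identical lepton families. We first give the pressure, then solve for $B$, and then include radiative corrections and freeze-out. The method is that of refs. [9,10]. The nonlinear solution and its consequences are, to our knowledge, new.

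---

We consider the standard model well below $10^5$ GeV, where all Yukawa interactions are in equilibrium [13]. We set $T=1$ and write $\langle\Phi\rangle=(0,x)/\sqrt2$. A particle $f$ has the chemical potential

$$
\mu_f=B_f\,\mu_B+\sum_iL_{if}\,\mu_i+Y_f\,\mu_Y+T_{3f}\,\mu_W ,\tag{2}
$$

where $Q=T_3+Y$, and $\mu_Y,\mu_W$ are fixed by gauge neutrality. Only the $\mu_i$ will be large. At zeroth order in the couplings the $\mu$-dependent pressure is

$$
P_0=\sum_f p(\mu_f)+\frac{\mu_Y^2+5\mu_W^2}{12}+\frac{x^2}{8}(\mu_Y-\mu_W)^2,\qquad
p(\mu)=\frac{\mu^2}{12}+\frac{\mu^4}{24\pi^2}.\tag{3}
$$

The sum runs over the 45 Weyl fermions of table 1, and $p(\mu)$ is exact for a free massless fermion. The remaining terms come from the bosons and the condensate, and are needed only to second order in $\mu_Y,\mu_W$ [9,10]. The Higgs field sits at a stationary point of the pressure and enters (3) only at this second order. We may therefore treat $x$ as a given function of temperature.

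Two corrections to (3) will be needed. The first is gauge boson exchange. For a massless Dirac fermion of charge $e$ it contributes $-(e^2/288)(5+18\mu^2/\pi^2+9\mu^4/\pi^4)$ [14]. Each chirality gives half of this, with $e^2$ replaced by the Casimir factor $C_f$ of table 1. The quadratic and quartic terms are thus rescaled by the *same* factor:

$$
p(\mu_f)\to Z_f\,p(\mu_f),\qquad Z_f=1-\frac{3C_f}{8\pi^2}.\tag{4}
$$

Nonabelian corrections to (4) in a background $\mu_W$ are even in $\mu_W$, and so begin at second order.

The second correction is due to the Yukawa couplings. In the two-loop diagram with fermion momenta $P$ and $Q$, the identity $2P\cdot Q=P^2+Q^2-(P-Q)^2$ reduces the sum-integral to products of tadpoles. These equal $-I(\mu)$ for a fermion, with $I(\mu)=1/24+\mu^2/8\pi^2$, and $1/12+O(\mu_Y^2,\mu_W^2)$ for the Higgs field. Adding the one-loop mass term, one has

$$
P_Y=-\sum_ih_i^2\left[I_R(I_\nu+I_L)+\frac{I_\nu+I_L+2I_R}{12}+\frac{x^2}{2}(I_L+I_R)\right],\tag{5}
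$$

where $\nu,L,R$ denote the neutrino and the two charged chiralities of family $i$. The terms of (5) containing $\mu_i$ agree at quadratic order with refs. [10,12]. The top quark contributes the same expression with $h_i^2\to3h_t^2$.

| Field | Components | $Y$ | $C_f$ | $d\mu_f/db$ |
|---|---|---|---|---|
| $q_L$ | 18 | $1/6$ | $\frac43g_s^2+\frac34g^2+\frac1{36}g'^2$ | $\frac12\pm\frac12w\eta$ |
| $u_R$ | 9 | $2/3$ | $\frac43g_s^2+\frac49g'^2$ | $\frac12+\frac12\eta$ |
| $d_R$ | 9 | $-1/3$ | $\frac43g_s^2+\frac19g'^2$ | $\frac12-\frac12\eta$ |
| $\ell_L$ | 6 | $-1/2$ | $\frac34g^2+\frac14g'^2$ | $\frac23+\frac16\eta\pm\frac12w\eta$ |
| $e_R$ | 3 | $-1$ | $g'^2$ | $\frac23-\frac13\eta$ |

**Table 1.** The fermions and their Casimir factors. The last column gives the response to the baryon density $b$ at small flavour asymmetries, from equation (12). The signs $\pm$ refer to $T_3=\pm\frac12$.

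---

We now solve for the baryon density $b$. Let $\Delta$ be the density of $B-L$, and write the lepton densities as

$$
n_{L_i}=n_i+\tfrac13(b-\Delta),\qquad \sum_in_i=0.\tag{6}
$$

Sphalerons change $b$ at fixed $n_i$ and $\Delta$. The free energy density $f$ of the neutral plasma is convex in $b$, and its slope is

$$
{\cal A}\equiv3\,\frac{df}{db}=3\mu_B+\sum_i\mu_i .\tag{7}
$$

Equilibrium means ${\cal A}=0$. Rather than solve this condition directly, we first evaluate ${\cal A}$ at $b=\Delta=0$ and $h_i=0$, where it can be found in closed form.

Take $\mu_B=\mu_Y=\mu_W=0$ and $\mu_i=\xi_i$, with $\xi_i$ the real root of

$$
\xi_i+\frac{\xi_i^3}{\pi^2}=\frac{2n_i}{Z},\qquad Z=\frac{2Z_{\ell}+Z_{e}}{3}=1-\frac{3(g^2+g'^2)}{16\pi^2}.\tag{8}
$$

By (3) and (4), this state has lepton densities $n_i$ and no baryon number. Its isospin vanishes because the members of each doublet have equal chemical potentials. Its hypercharge is $-(Z_\ell+Z_e)\sum_in_i/3Z=0$. It therefore satisfies all the constraints, and by convexity it is the only state that does. Summing (8) over flavours gives

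$$
{\cal A}(0)=\sum_i\xi_i=-\frac1{\pi^2}\sum_i\xi_i^3 .\tag{9}
$$

This holds to all orders in the $n_i$ and through $O(g^2)$.

Equation (9) already fixes the sign of the baryon asymmetry. The function $\xi(n)$ is odd, and strictly concave for $n>0$. If $n_1,n_2>0$, then ${\cal A}(0)=\xi(n_1)+\xi(n_2)-\xi(n_1+n_2)>0$, so the minimum of $f$ lies at $b<0$. The opposite case follows by reversing all signs, and ${\cal A}(0)=0$ if one of the $n_i$ vanishes. Hence, for $B-L=0$ and $h_i=0$,

$$
{\rm sign}\;b_{\rm eq}={\rm sign}\,(n_en_\mu n_\tau),\tag{10}
$$

whatever the size of the asymmetries. *Sphalerons erase $B$ only if one flavour asymmetry is zero.*

These three zeros persist to all orders in the flavour-blind couplings. Indeed, $b_{\rm eq}$ is odd in the $n_i$ by CPT, and symmetric under their permutations. When one $n_i$ vanishes, exchanging the other two is the same as reversing all signs, so $b_{\rm eq}=0$. It follows that $n_en_\mu n_\tau$ is the only structure that can appear through cubic order.

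To obtain the magnitude we expand about the state (8) to first order in $b$ and $\Delta$, still keeping all orders in $\xi_i$. For the moment we set $Z_f=1$. A lepton of family $i$ has susceptibility $k_i/6$, where $k_i=1+3\xi_i^2/\pi^2$. With $\bar k=\frac13\sum_ik_i$ and $\mu_i=\xi_i+\delta\mu_i$, the conditions on baryon number, lepton numbers, hypercharge and isospin are

$$
\begin{aligned}
b&=\tfrac23\mu_B+\tfrac13\mu_Y,\\
\tfrac13(b-\Delta)&=\tfrac16k_i\,(3\,\delta\mu_i-2\mu_Y),\\
0&=\tfrac13\mu_B-\tfrac13\sum_ik_i\,\delta\mu_i+\tfrac1{12}(13+9\bar k)\,\mu_Y+\tfrac14x^2(\mu_Y-\mu_W),\\
0&=\tfrac1{12}(19+3\bar k)\,\mu_W-\tfrac14x^2(\mu_Y-\mu_W).
\end{aligned}\tag{11}
$$

Their solution is

$$
\mu_B=\frac{3b-\mu_Y}{2},\qquad \delta\mu_i=\frac23\left(\frac{b-\Delta}{k_i}+\mu_Y\right),\qquad \mu_W=w\mu_Y,\qquad \mu_Y=\eta\,(b-4\Delta),\tag{12}
$$

where

$$
w=\frac{3x^2}{19+3\bar k+3x^2},\qquad \eta=\frac{2}{11+\bar k+(19+3\bar k)w}.\tag{13}
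$$

Inserting (12) into (7), and writing $S=\sum_i1/k_i$, we find

$$
{\cal A}={\cal A}(0)+\frac b\sigma-\left(\tfrac23S+2\eta\right)\Delta,\qquad \frac1\sigma=\frac92+\frac23S+\frac\eta2 .\tag{14}
$$

It remains to add the lepton Yukawa couplings. To first order, a change $\delta P$ of the pressure changes the free energy at fixed densities by $-\delta P$, evaluated at the unperturbed chemical potentials. Thus ${\cal A}$ acquires the term $-3\,dP_Y/db$. In the state (8) each tadpole in (5) has $dI/d\mu=\xi_i/4\pi^2$. Equation (12) gives $d(\mu_\nu+\mu_L+2\mu_R)/db=2(4/3k_i-\eta/6)$ and $d(\mu_\nu-\mu_L)/db=w\eta$. Therefore

$$
\frac{dP_Y}{db}=-\sum_i\frac{h_i^2\xi_iR_i}{16\pi^2},\qquad
R_i=\left(1+2x^2+\frac{\xi_i^2}{\pi^2}\right)\left(\frac{4}{3k_i}-\frac\eta6\right)-x^2w\eta .\tag{15}
$$

Combining (9), (14) and (15), we obtain ${\cal A}=(b-b_{\rm eq})/\sigma$, with

$$
\boxed{\;b_{\rm eq}=\sigma\left[\left(\tfrac23S+2\eta\right)\Delta-\frac{3}{16\pi^2}\sum_ih_i^2\,\xi_iR_i+\frac1{\pi^2}\sum_i\xi_i^3\right].\;}\tag{16}
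$$

This is the equilibrium baryon density to all orders in the flavour asymmetries, in either phase. It is of first order in $h_i^2$, $\Delta$ and $b$, and of leading order in the other couplings.

For $\xi_i\ll1$ we have $\xi_i=2n_i$, $\eta=(22+3x^2)/(132+51x^2)$ and $\sigma=(132+51x^2)/(869+333x^2)$. Since $\sum_in_i^3=3n_en_\mu n_\tau$, equation (16) becomes

$$
\begin{aligned}
(869+333x^2)\,b_{\rm eq}={}&4(77+27x^2)\,\Delta-\frac{1034+2473x^2+792x^4}{16\pi^2}\sum_ih_i^2n_i\\
&+\frac{24}{\pi^2}(132+51x^2)\,n_en_\mu n_\tau .
\end{aligned}\tag{17}
$$

The first line reproduces the known result [9,10], as given in equation (2.24) of ref. [12]. The second line is new.

One can check the new term at $x=0$ by imposing ${\cal A}=0$ from the start. Let $\mu_q=\mu_B/3$, so that $\sum_i\mu_i=-9\mu_q$, and let $t=\sum_i\mu_i^3/\pi^2$. Hypercharge neutrality reads $4\mu_q+\frac{11}6\mu_Y=\frac t3$, and $B=L$ reads $\frac{13}2\mu_q+\frac43\mu_Y=\frac t2$. Then $\mu_q=17t/237$ and $\mu_Y=6t/237$, so that $b=2\mu_q+\mu_Y/3=12t/79$, in agreement with (17).

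---

We next find the $O(g^2)$ correction to the cubic term. As (9) holds at this order, the term is $24\sigma\,n_en_\mu n_\tau/\pi^2Z^3$, and only the correction to $\sigma$ at $\xi_i=0$ is missing. At $\Delta=0$ the free energy is $f=b^2/6\sigma$. Hence $\delta(1/\sigma)=-6\,\delta P/b^2$, with $\delta P$ evaluated on the last column of table 1. Equation (4) and the top quark version of (5) give

$$
\delta P=-\frac1{32\pi^2}\left\{\sum_fC_f\mu_f^2+3h_t^2\left[\tfrac12(\mu_{t_L}^2+\mu_{b_L}^2)+\mu_{t_R}^2+2x^2(\mu_{t_L}^2+\mu_{t_R}^2)\right]\right\},\tag{18}
$$

up to terms quadratic in $\mu_Y$ and $\mu_W$. We drop corrections of that kind, which are proportional to $\eta^2\le1/36$. They include all corrections to the bosonic part of (3), a part which supplies only about 0.3% of $1/\sigma$ in the first place. The result is

$$
\begin{aligned}
\frac1\sigma=\frac{13+\eta}{2}+\frac{3}{16\pi^2}\Big\{&12g_s^2+\left(\tfrac{43}8+\eta\right)g^2+\left(\tfrac{27}8+\tfrac\eta2\right)g'^2\\
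&+\tfrac32h_t^2\left[(1+\eta)(1+2x^2)+2x^2w\eta\right]\Big\}.
\end{aligned}\tag{19}
$$

We still have to follow $B$ through freeze-out. From now on $B=b/s$ and $L_i=n_i/s$, where $s=2\pi^2g_*/45$ is the entropy density. The $L_i$ are constant, and $\xi_i\simeq94L_i$ for $g_*=106.75$. The standard transport equation [12,15] requires only that ${\cal A}$ be small, and not the individual $\mu_i$. It reads

$$
\frac{dB}{dt}=-\Gamma_B\,(B-B_{\rm eq}),\qquad \Gamma_B=\frac{3\Gamma_{\rm diff}}{2\sigma},\tag{20}
$$

where $\Gamma_{\rm diff}$ is the Chern-Simons diffusion rate. Once the initial value has been forgotten, its solution at late times is

$$
B=\int dt\;W(t)\,B_{\rm eq}(t),\qquad W(t)=\Gamma_B(t)\exp\left(-\int_t^\infty\Gamma_B\,dt'\right).\tag{21}
$$

The weight $W$ is positive and integrates to one. The rate is even in the chemical potentials, so $W$ differs from that of the linear theory only at $O(\xi^2)$. The linear terms in $B_{\rm eq}$ therefore average to (1), and we arrive at our main result:

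$$
\boxed{\;B=C\,(B-L)-F\sum_ih_i^2L_i+K\,L_eL_\mu L_\tau,\qquad K=\frac{32\pi^2}{675}\left\langle\frac{g_*^2\,\sigma}{Z^3}\right\rangle .\;}\tag{22}
$$

Here the brackets denote the average with weight $W$, and each term has relative corrections of order $\xi^2$.

Unlike $F$, the coefficient $K$ hardly depends on where the sphalerons freeze out. At leading order $12/79\le\sigma<17/111$ for every $x$. For $g_*=106.75$ this puts $K$ between 810 and 817, regardless of the rate or of the order of the transition.

To evaluate the corrections we take $g_s^2=1.2$, $g^2=0.42$, $g'^2=0.13$ and $h_t^2=0.8$, appropriate to a scale of a few hundred GeV. We use $x^2=1.4$, for which (17) reproduces $F$ within its error. Then (19) raises $1/\sigma$ from 6.56 to 6.99, while $Z^3=0.969$, and

$$
K=(790\pm50)\left(\frac{g_*}{106.75}\right)^2 .\tag{23}
$$

Varying $x^2$ between 1 and 2 changes $K$ by less than 0.5%. We have not computed the $O(g^3)$ terms. The error in (23) is an estimate of them, taken to be the relative size of the $O(g^2)$ change in $\sigma$.

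Let us compare (22) with the linear result (1), for $B-L=0$ and $g_*=106.75$. If only the tau Yukawa coupling is kept,

$$
B=-Fh_\tau^2L_\tau\left(1-\frac{L_eL_\mu}{L_*^2}\right),\qquad L_*=\left(\frac{Fh_\tau^2}{K}\right)^{1/2}\simeq6.1\times10^{-5}.\tag{24}
$$

The linear theory gives the observed value $B_{\rm obs}=8.7\times10^{-11}$ [16] at $L_\tau=-\beta L_*=-3.0\times10^{-5}$, where $\beta\simeq0.49$. The new term exceeds the quoted uncertainty of $F$ as soon as $|L_eL_\mu|^{1/2}>1.6\times10^{-5}$. It is thus important at the very point where (1) is applied. Table 2 gives examples. Along the first direction $B$ is not even monotonic, and the observed asymmetry is obtained for both signs of $L_\tau$.

| $L_e:L_\mu:L_\tau$ | $B/B_{\rm obs}$ at $L_\tau=-3.0\times10^{-5}$ | $10^5L_\tau$ giving $B=B_{\rm obs}$ |
|---|---|---|
| $-1:-1:2$ | 0.94 | $-3.2,\ -10.2,\ +13.4$ |
| $0:-1:1$ | 1 | $-3.0$ |
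| $-2:1:1$ | 1.5 | $-2.3$ |
| $-3:2:1$ | 2.5 | $-1.9$ |
| $-6:5:1$ | 8.3 | $-1.3$ |

**Table 2.** Solutions of equation (24). In the same approximation the linear theory gives 1 and $-3.0$ in every row.

The difference is larger still in the symmetric phase treated in ref. [5]. There (17) gives $F=47/632\pi^2$. This is twice the coefficient of ref. [5], which used the thermal masses of fermions at rest. One then has $L_*\simeq3\times10^{-5}$. For the asymmetries of order $10^{-4}$ proposed there, the cubic term is about ten times the Yukawa term.

The limit on flavour asymmetries also takes a different form. In the linear theory, $|B|\le B_{\rm obs}$ confines them to the strip $|L_\tau+(h_\mu/h_\tau)^2L_\mu|\le3\times10^{-5}$. Let $m$ and $M$ be the smallest and the largest of the $|L_i|$. Since the $L_i$ sum to zero, the third is $M-m$, so that $M\ge2m$. Moreover,

$$
\Big|\sum_ih_i^2L_i\Big|=\left|(h_\tau^2-h_\mu^2)L_\tau-(h_\mu^2-h_e^2)L_e\right|\le h_\tau^2M .
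$$

Equation (22) then requires

$$
m\,(M-m)\le L_*^2\left(1+\frac{\beta L_*}{M}\right).\tag{25}
$$

Using $M\ge2m$, the ratio $y=m/L_*$ obeys $y^3-y\le\beta/2$. Therefore

$$
\min_i|L_i|\le1.11\,L_*\simeq6.7\times10^{-5}.\tag{26}
$$

The positive solution in the first row of table 2 saturates this limit.

The small asymmetry need not be that of the tau. Equation (24) gives $B=B_{\rm obs}$ on the curve

$$
L_eL_\mu=L_*^2\left(1+\frac{\beta L_*}{L_\tau}\right),\tag{27}
$$

which has branches running along $L_e\simeq0$ and $L_\mu\simeq0$, far outside the strip. For instance, $L_\tau\simeq-L_\mu=10^{-3}$ with $L_e\simeq-3.8\times10^{-6}$ gives the observed asymmetry. There (1) predicts a value 33 times too large and of the wrong sign. These branches are narrow and require tuning, but they show that the baryon asymmetry alone does not impose $|L_\tau|\lesssim3\times10^{-5}$.

These results bear directly on the Affleck-Dine mechanism [17], which can produce large asymmetries in an arbitrary flavour direction. It has been suggested that one may take $L_\tau=0$ and $L_e=-L_\mu$, and obtain $B$ from the muon Yukawa coupling [6,7]. The linear theory then requires $|L_\mu|\simeq8.5\times10^{-3}$, corresponding to $|\xi_\mu|\simeq0.75$. The cubic term vanishes exactly on this line, but it grows rapidly away from it. From (8), (9) and (14),

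$$
\frac{\partial B}{\partial L_\tau}=-2\sigma\left(1-\frac1{k_\mu}\right)\simeq-0.05,\tag{28}
$$

in place of $-Fh_\tau^2\simeq-3\times10^{-6}$. The muon term therefore dominates only if $|L_\tau|\lesssim2\times10^{-9}$, a condition four orders of magnitude stronger than in the linear theory.

Late entropy production, such as occurs in Q-ball scenarios [8], enhances the effect. If the entropy grows by a factor $D$ after freeze-out, then in terms of the diluted asymmetries $C$ and $F$ are unchanged, while $K\to D^2K$ and $L_*\to L_*/D$. A linear estimate can thus fail even when the final flavour asymmetries are very small.

We should finally state the limits of the analysis. We have taken $C$ and $F$ from ref. [12] and have not improved their accuracy. When the $\xi_i$ are not small, (16) replaces (22), and the effect of the chemical potentials on the crossover [18] and on the rate must be included in (21). The sign rule (10) does not depend on these details.

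Asymmetries present above $10^6$ GeV are also subject to the chiral plasma instability. Under the assumptions of ref. [19], it gives the independent limit $|L_e|\lesssim3\times10^{-5}$. That limit would exclude several entries of table 2. It does not apply to asymmetries released below $10^5$ GeV, and it is satisfied far along the $L_e\simeq0$ branch of (27) if the asymmetries are generated below $10^9$ GeV.

---

In conclusion, we have obtained the equilibrium baryon density to all orders in the lepton flavour asymmetries, on both sides of the electroweak transition. Differences between the lepton families are not needed to protect $B$ when $B-L=0$. Fermi statistics alone leaves $B\simeq790\,L_eL_\mu L_\tau$, almost independently of how the sphalerons freeze out. This term equals the observed asymmetry when the geometric mean of the $|L_i|$ is about $5\times10^{-5}$. It must therefore be included whenever $B$ is derived from, or used to constrain, flavour asymmetries of that size or larger.

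## References

[1] V. Kuzmin, V. Rubakov and M. Shaposhnikov, Phys. Lett. **B155** (1985) 36.

[2] J. Harvey and M. Turner, Phys. Rev. **D42** (1990) 3344.

[3] V. Kuzmin, V. Rubakov and M. Shaposhnikov, Phys. Lett. **B191** (1987) 171.

[4] H. Dreiner and G. Ross, Nucl. Phys. **B410** (1993) 188.

[5] S. Davidson, K. Kainulainen and K.A. Olive, Phys. Lett. **B335** (1994) 339.

[6] J. March-Russell, H. Murayama and A. Riotto, JHEP **11** (1999) 015.

[7] K. Mukaida, K. Schmitz and M. Yamada, Phys. Rev. Lett. **129** (2022) 011803.

[8] K. Akita, K. Hamaguchi and M. Ovchynnikov, arXiv:2509.08175.

[9] S. Khlebnikov and M. Shaposhnikov, Phys. Lett. **B387** (1996) 817.

[10] M. Laine and M. Shaposhnikov, Phys. Rev. **D61** (2000) 117302.

[11] D. Bödeker and M. Laine, JCAP **05** (2014) 041; D. Bödeker and M. Sangel, arXiv:1501.03151.

[12] C. Benso, D. Bödeker, K. Kamada, K. Mukaida, L. Sagunski, P. Schicho and K. Schmitz, arXiv:2609.07467.

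[13] D. Bödeker and D. Schröder, JCAP **05** (2019) 010.

[14] J.I. Kapusta and C. Gale, *Finite-Temperature Field Theory: Principles and Applications* (Cambridge University Press, 2006).

[15] S. Khlebnikov and M. Shaposhnikov, Nucl. Phys. **B308** (1988) 885; Y. Burnier, M. Laine and M. Shaposhnikov, JCAP **02** (2006) 007.

[16] Planck Collaboration, Astron. Astrophys. **641** (2020) A6.

[17] I. Affleck and M. Dine, Nucl. Phys. **B249** (1985) 361.

[18] A. Gynther, Phys. Rev. **D68** (2003) 016001.

[19] V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, arXiv:2208.03237.
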